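\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{On the complexity of the homeomorphism problem for closed hyperbolic manifolds of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
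\maketitle

\begin{abstract}
We study how hard it is to decide whether two triangulated closed hyperbolic manifolds of a fixed dimension $n\geq4$ are homeomorphic. The triangulations are arbitrary and come with no geometric information. We show that the problem can be solved in polynomial time with a logarithmic number of queries to an $\NP$ oracle. When $n$ is even, and in particular for hyperbolic $4$-manifolds, it belongs to $\NP\cap\coNP$. Both results are unconditional. They rest on a certificate of polynomial size for a map from the triangulation to a geometric model, although this map may stretch edges exponentially.
\end{abstract}

\section{Introduction}

Markov~\cite{Markov58} showed in 1958 that no algorithm decides whether two triangulated closed manifolds of dimension $n\geq4$ are homeomorphic. Hyperbolic manifolds escape this result. By Mostow's theorem~\cite{Mostow68} they are determined by their fundamental groups, and Sela~\cite{Sela95} solved the isomorphism problem for these groups. Dahmani and Groves~\cite{DahmaniG08} later covered manifolds of finite volume. These algorithms come with no bound on their running time.

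The complexity of the problem has mostly been studied in dimension three. There, Kuperberg~\cite{Kuperberg19} proved that homeomorphism of closed oriented manifolds is elementary recursive, and Scull~\cite{Scull21b} obtained the bound $2^{2^{t^{O(t)}}}$ for hyperbolic manifolds made of $t$ tetrahedra. Some special cases are in $\NP$, such as the recognition of the sphere~\cite{Schleimer11}. Those certificates come from normal surface theory, which is specific to dimension three.

Less is available in higher dimension. Kalelkar and Phanse~\cite{KalelkarP21} bound the number of Pachner moves between two triangulations, provided that these are geometric. For an arbitrary triangulation, Scull~\cite{Scull21a} uses bounds on the solutions of polynomial systems to find a homotopy equivalence with the hyperbolic manifold under which edges have at most exponential length. Written out in full, such a map is too long to serve as a certificate.

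Our first goal is to place the problem in the polynomial hierarchy. For every fixed $n\geq4$, we show that $O(\log t)$ queries to an $\NP$ oracle suffice to compare two closed hyperbolic manifolds given by $t$ simplices (Theorem~\ref{thm:all}). We know of no earlier bound in the polynomial hierarchy, or even in polynomial space, for any $n\geq4$.

The proof cuts a straight simplex by a random Voronoi tessellation. Its faces of dimension at least two have bounded volume, so the cells that it meets form a complex of polynomial size together with a few very long paths. The certificate gives only the \emph{lengths} of these paths. That they can be mapped consistently is checked by the orbit counting algorithm of Agol, Hass and Thurston~\cite{AgolHT06}. Describing long words by their lengths alone is an idea of Plandowski and Rytter~\cite{PlandowskiR98} for word equations, and making the sides of thin triangles agree exactly goes back to Rips and Sela~\cite{RipsS95}.

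The certificate only proves that the map has odd degree, and we have no short description of an inverse. We compare volumes instead. The barycentre method of Besson, Courtois and Gallot~\cite{BessonCG95,BessonCG99} shows that a map of odd degree which loses almost no volume is homotopic to a diffeomorphism. Statements of this kind are known (see also~\cite{BessieresBCG12}). We prove the version that we need, in which the tolerance is polynomial in the injectivity radius.

Our second goal is to remove the oracle. In even dimension the volume can be read off the Euler characteristic. Together with a polynomial-time comparison of geometric models, this puts the problem in $\NP\cap\coNP$ (Theorem~\ref{thm:even}). We do not know whether this also holds in odd dimension. We prove no lower bound, and we do not treat manifolds with cusps.

Section~\ref{sec:prelim} defines the problem and collects a priori bounds. The certificates are built in Section~\ref{sec:cert}, and the upper bounds are derived in Section~\ref{sec:main}.

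\section{Preliminaries}\label{sec:prelim}

\subsubsection*{The problem}

An integer $n\geq4$ is fixed throughout, and all constants may depend on it. Manifolds are connected but need not be orientable. Chains and homology have coefficients in $\IF_2$. A map between closed $n$-manifolds has \emph{odd degree} if it is nonzero on $H_n$. Such a map is onto.

\begin{defi}
The problem $\Homeo_n$ is the following.
\begin{description}
\item[\it Input] Two finite simplicial complexes $T$ and $T'$, with $t$ simplices in total, which are promised to be homeomorphic to closed hyperbolic $n$-manifolds $M$ and $M'$.
\item[\it Question] Are $M$ and $M'$ homeomorphic?
\end{description}
\end{defi}

As usual for a promise problem, algorithms and verifiers have to be correct only on inputs that satisfy the promise. By Mostow's theorem, $M$ and $M'$ are homeomorphic iff they are isometric, iff their fundamental groups are isomorphic.

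\subsubsection*{Hyperbolic manifolds}

We view $\IH^n$ as the upper sheet of the hyperboloid $\langle x,x\rangle=-1$ in $\IR^{n+1}$. Its isometry group $G$ is then a group of matrices, and $\|\cdot\|$ denotes the Euclidean operator norm. Let $o=(1,0,\dots,0)$, and let $B(\rho)$ be the ball of radius $\rho$ centred at $o$. For $2\leq k\leq n$, all geodesic $k$-simplices have $k$-dimensional volume $O(1)$~\cite[Chapter~6]{Thurston}.

The following result fails in dimension three.

\begin{thm}[Reznikov~\cite{Reznikov95}]\label{thm:reznikov}
There are constants $c,C>0$ such that every closed hyperbolic $n$-manifold $M$ has injectivity radius $\inj M\geq c\,(\vol M)^{-C}$.
\end{thm}

Straightening a homeomorphism $T\to M$ covers $M$ by at most $t$ geodesic simplices, so $\vol M=O(t)$. We can therefore fix a large integer constant $a$ and set
$$q=t^a,\qquad r=1/q,$$
so that both input manifolds satisfy
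\begin{equation}\label{eq:bounds}
\vol M\leq q\qquad\text{and}\qquad \inj M\geq1000\,r.
\end{equation}
By increasing $a$, we may assume that $q$ exceeds any given constant.

Numerical data will have precision $\varepsilon=2^{-q^b}$, where $b$ is another constant. A quantity is \emph{tiny} if it is at most $\varepsilon^c$ for a constant $c>0$ independent of $b$. Running times will depend on $b$, but the exponents written $O(1)$ in geometric estimates will not. We choose $b$ last, so that tiny quantities remain tiny when multiplied by the factors $2^{q^{O(1)}}$ that occur below.

\subsubsection*{Edges of exponential length}

We use two facts from real algebraic geometry~\cite{BasuPR06,BasuR10}.
\begin{itemize}
\item If an algebraic subset of $\IR^k$ is defined by $O(k)$ quadratic equations with bounded integer coefficients, then each of its connected components contains a point of norm at most $2^{2^{O(k)}}$.
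\item A system of polynomial equations and inequalities of bounded degree in a bounded number of variables can be decided in polynomial time. A solution, if there is one, can be found to polynomially many bits.
\end{itemize}
The first fact gives a bound which is essentially Scull's~\cite{Scull21a}.

\begin{lem}\label{lem:length}
Let $T$ be homeomorphic to $M=\IH^n/\Gamma$, and let $\Gamma$ act on the universal cover $\tilde T$ accordingly. There is an equivariant map from the vertices of $\tilde T$ to $\IH^n$ which sends adjacent vertices to points at distance at most $2^{O(t)}$.
\end{lem}

\begin{proof}
Take one unknown matrix $g_{uv}\in O(n,1)$ for each oriented edge of $T$. Impose $g_{uv}g_{vu}=1$ on edges and $g_{uv}g_{vw}=g_{uw}$ on triangles. Each solution has a holonomy representation of $\Gamma$, and some solution with values in $G$ has the inclusion $\Gamma\subset G$ as its holonomy.

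The conjugacy class of the inclusion is open in $\mathrm{Hom}(\Gamma,G)$, by the local rigidity theorem of Calabi and Weil~\cite{Weil62}. It is also closed. Indeed, if the conjugates by $h_1,h_2,\dots$ converge, then the generators of $\Gamma$ move the points $h_j^{-1}o$ by a bounded amount. Since $\Gamma$ fixes no point at infinity, the sequence $(h_j)$ is bounded.

The holonomy is thus constant up to conjugacy on the connected component of our solution. Take a point of norm at most $2^{2^{O(t)}}$ in this component. Send the endpoint of each edge path of $\tilde T$ leaving the base vertex to the image of $o$ under the product of the matrices along the path. Adjacent vertices land at distance $d(o,g_{uv}o)\leq2^{O(t)}$. Composing with an isometry makes this map $\Gamma$-equivariant.
\end{proof}

\section{Short certificates for maps of odd degree}\label{sec:cert}

A certificate has two parts: a description of a target manifold, and a compressed description of a map to it.

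\subsubsection*{Models}

A model is an approximate hyperbolic atlas. Its matrix $g_{ij}$ converts the coordinates of chart $j$ into those of chart $i$.

\begin{defi}
A \emph{model} $\cN$ consists of an integer $m\leq q^{n+2}$, a reflexive symmetric relation $\sim$ on $\{1,\dots,m\}$, and rational matrices $g_{ij}\in G$ for $i\sim j$, with $g_{ii}=1$ and $g_{ji}=g_{ij}^{-1}$. Let $d_{ij}$ be the distance $d(o,g_{ij}o)$, evaluated within $r/10$ by a fixed routine. Call $i$ and $j$ \emph{close} if $i\sim j$ and $d_{ij}\leq6.5r$. We require the following.
\begin{enumerate}
\item[(M1)] If $i\sim j$, then $d(o,g_{ij}o)\leq101r$.
\item[(M2)] If $i\sim j\sim k$ and $d(o,g_{ij}g_{jk}o)\leq99r$, then $i\sim k$ and $\|g_{ij}g_{jk}-g_{ik}\|\leq\varepsilon$.
\item[(M3)] For each $i$, every point of $B(50r)$ is within $4r$ of some $g_{ij}o$.
\item[(M4)] The graph of close pairs is connected.
\end{enumerate}
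We write $K$ for the clique complex of $\sim$, and $K_0\subset K$ for that of the close pairs.
\end{defi}

These conditions are tested in polynomial time, with a safety margin of $r/2$ on distances and on a grid for (M3). The models that we construct will satisfy them with this margin.

We do not claim that a model always comes from a hyperbolic manifold. It does come from a manifold of almost constant curvature. To glue the charts we use a device found in Fefferman, Mitter and Narayanan~\cite{FeffermanMN16}.

\begin{lem}\label{lem:model}
For each model there are a closed Riemannian $n$-manifold $N$ and smooth embeddings $\varphi_i:B(20r)\to N$ with the following properties.
\begin{enumerate}
\item The sets $\varphi_i(B(5r))$ cover $N$. In each chart, the metric is at tiny $C^2$ distance from the hyperbolic metric. The sectional curvature lies in $[-1-s,-1]$ for some tiny $s$.
\item If $\varphi_i(x)=\varphi_j(y)$, then $i\sim j$ and $d(x,g_{ij}y)$ is tiny. Conversely, if $i\sim j$ and both $y$ and $g_{ij}y$ lie in $B(20r)$, then $\varphi_j(y)$ and $\varphi_i(g_{ij}y)$ are at tiny distance.
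\end{enumerate}
\end{lem}

\begin{proof}
Estimates on maps in this proof include their derivatives up to a fixed order. Let $\theta:\IH^n\to[0,1]$ be smooth, equal to $1$ on $B(20r)$ and to $0$ outside $B(30r)$, with derivatives bounded by $q^{O(1)}$. Define $\Phi_i:B(45r)\to(\IR^{n+1})^m$ by letting the $l$-th block of $\Phi_i(x)$ be $\theta(g_{li}x)\,g_{li}x$ if $l\sim i$, and $0$ otherwise. We make two observations.

First, if $i\sim j$, then $\Phi_i-\Phi_j\circ g_{ji}$ is tiny wherever it is defined. Indeed, if the $l$-th block of $\Phi_i(x)$ is nonzero, then $d(o,g_{ji}g_{il}o)\leq75r$ and (M2) applies. The situation is symmetric in $i$ and $j$.

Second, suppose that $|\Phi_i(x)-\Phi_j(y)|\leq r/10$. By (M3), there is an $l$ with $d(o,g_{li}x)\leq4r$. Comparing the $l$-th blocks gives $l\sim j$ and $d(g_{li}x,g_{lj}y)\leq r$. By (M2), we get $i\sim j$ and $d(x,g_{ij}y)\leq2r$. Moreover, within distance $16r$ of $x$, the $l$-th block of $\Phi_i$ is the linear map $g_{li}$. Taking $j=i$, we see that $\Phi_i$ is an embedding with bilipschitz constant $q^{O(1)}$.

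Hence there is a $\delta=q^{-O(1)}$ such that, on the $\delta$-neighbourhood $U_i$ of $\Phi_i(B(30r))$, the nearest point projection $\pi_i$ to the image of $\Phi_i$ is smooth with derivatives bounded by $q^{O(1)}$. Let $Q_i(z)$ be the orthogonal projector on the normal space at $\pi_i(z)$. By the two observations, $\pi_i-\pi_j$ and $Q_i-Q_j$ are tiny on $U_i\cap U_j$.

Let $U$ be the $\delta/2$-neighbourhood of $\bigcup_i\Phi_i(B(25r))$. Cut-off functions in tubular coordinates give a partition of unity $(\lambda_i)$ on $U$, subordinate to $(U_i)$, with derivatives bounded by $q^{O(1)}$. Put $\pi=\sum\lambda_i\pi_i$, and let $Q$ be the spectral projector of $\sum\lambda_iQ_i$ for the eigenvalues near $1$. Define
$$N=\{z\in U\ :\ Q(z)(z-\pi(z))=0\}.$$
On $U\cap U_i$, the equation is equivalent to $Q_i(z)Q(z)(z-\pi(z))=0$. If we write $z=\Phi_i(x)+\nu$ with $\nu$ normal, it says that $\nu$ equals a tiny function of $(x,\nu)$. By the implicit function theorem, $N$ is there the graph of a tiny normal section $\nu_i(x)$. Set $\varphi_i=\Phi_i+\nu_i$.

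The two observations give the second property, and show that $\varphi_i^{-1}\varphi_j-g_{ij}$ is tiny. By (M3), the images of the closed balls of radius $4.5r$ cover $N$, so $N$ is compact. It is connected by (M4).

Finally, average the hyperbolic metrics of the charts by a partition of unity with derivatives bounded by $q^{O(1)}$. Since the transition maps differ from isometries by tiny amounts, the curvature differs from $-1$ by a tiny amount. A tiny rescaling makes it at most $-1$.
\end{proof}

The volume of $N$ is easy to estimate. Let $\beta(x)=\max(0,6r-d(o,x))$. By Lemma~\ref{lem:model}, $\vol N$ differs by a tiny amount from
\begin{equation}\label{eq:volume}
\sum_{i=1}^m\int_{B(6r)}\frac{\beta(x)}{\sum_{j\sim i}\beta(g_{ji}x)}\,dx.
\end{equation}
The integrands are $q^{O(1)}$-Lipschitz. Put $\eta=r^{n+4}$. Riemann sums give in polynomial time a multiple $w(\cN)$ of $\eta$ which is within $\eta$ of~\eqref{eq:volume}. In particular $|w(\cN)-\vol N|\leq2\eta$.

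Linear algebra in $K$ is enough to show that a cycle is nontrivial in $N$.

\begin{lem}\label{lem:alpha}
There is a continuous map $\alpha:K_0\to N$ such that $\alpha_*[z]\neq0$ for every cycle $z$ of $K_0$ which is not a boundary in $K$.
\end{lem}

\begin{proof}
Send $i$ to $\varphi_i(o)$, and extend to simplices by geodesic coning in the order of the indices. The ball of radius $7r$ around $\varphi_i(o)$ is strongly convex, so the image of a simplex lies in this ball for each of its vertices $i$.

A partition of unity subordinate to the sets $\varphi_j(B(6r))$ defines a map $\alpha':N\to K$. Let $y\in K_0$. Every index in the support of $y$ or of $\alpha'\alpha(y)$ has a chart containing $\alpha(y)$, so these indices span a simplex of $K$. Hence $\alpha'\alpha$ is homotopic to the inclusion of $K_0$ in $K$.
\end{proof}

\subsubsection*{Compressed maps}

A \emph{pairing} is a bijection of the form $x\mapsto c\pm x$ between two intervals of integers.

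\begin{thm}[Agol, Hass and Thurston~\cite{AgolHT06}]\label{thm:aht}
Given $k$ pairings between subintervals of $\{1,\dots,L\}$, the number of classes of the equivalence relation that they generate can be computed in time polynomial in $k\log L$.
\end{thm}

One can therefore test whether two given points are equivalent: add a pairing between them and see whether the number of classes changes.

A \emph{threaded complex} is a simplicial complex obtained from an explicitly given complex, its \emph{core}, by attaching paths called \emph{threads}. A thread joins two vertices of the core, its inner vertices are new, and it is specified by its endpoints and its length in binary. We number the vertices so that the inner vertices of each thread form an interval, in their natural order.

\begin{defi}
A \emph{compressed map} from $T$ to a model consists of the following data, where $\sigma$ and $\tau$ range over the simplices of $T$.
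\begin{enumerate}
\item[(C1)] Threaded complexes $Y_\sigma$. Each comes with a sequence of elementary collapses of its core which removes no vertex and turns $Y_\sigma$ into a tree.
\item[(C2)] Injective simplicial maps $\iota_{\tau\sigma}:Y_\tau\to Y_\sigma$ for $\tau\subset\sigma$. They send cores into cores and are compatible with composition. Each is given by a list of pairings, between single vertices or between segments of threads.
\item[(C3)] Simplicial maps $\ell_\sigma$ from the core of $Y_\sigma$ to $K_0$, called \emph{labellings}. Two core vertices must have the same label whenever they are equivalent under the relation generated by all the maps $\iota_{\tau\sigma}$.
\item[(C4)] Chains $c_\sigma$ in $Y_\sigma$ of dimension $\dim\sigma$. For a vertex $\sigma$, the chain is one core vertex. For an edge, it is a sum of core edges and whole threads. They satisfy $\partial c_\sigma=\sum_\tau\iota_{\tau\sigma}(c_\tau)$, where $\tau$ ranges over the facets of $\sigma$. Moreover,
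$$z=\sum_{\dim\sigma=n}\ell_\sigma(c_\sigma)$$
must be a cycle which is not a boundary in $K$.
\end{enumerate}
\end{defi}

Note that the inner vertices of the threads carry no label.

\begin{prop}\label{prop:sound}
Compressed maps can be recognised in polynomial time. If there is a compressed map from $T$ to a model with manifold $N$, then there is a continuous map $T\to N$ of odd degree.
\end{prop}

\begin{proof}
Conditions (C1) and (C2) are checked directly, by arithmetic on the endpoints of the intervals. For (C3), apply Theorem~\ref{thm:aht} to each pair of core vertices in the disjoint union of the $Y_\sigma$. Condition (C4) is linear algebra of polynomial size. Indeed, simplices of dimension at least two lie in the cores, the image of a thread is a union of core edges and whole threads, and only the $(n+1)$-skeleton of $K$ matters.

By (C3), we can extend the labels to all vertices so that they are constant on equivalence classes. Choose any such extension. For each pair of labels $(i,j)$, fix an edge path from $i$ to $j$ in $K_0$, the path for $(j,i)$ being its reverse. Take the constant path if $i=j$, and the edge $ij$ if $i$ and $j$ are close. Map each edge of $Y_\sigma$ along the path given by its labels, and each higher simplex linearly. We obtain cellular maps $\Lambda_\sigma:Y_\sigma\to K_0$ with $\Lambda_\sigma\iota_{\tau\sigma}=\Lambda_\tau$.

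Each $Y_\sigma$ is contractible by (C1). By induction on the dimension, there are cellular maps $e_\sigma:\sigma\to Y_\sigma$ which restrict to $\iota_{\tau\sigma}e_\tau$ on each face $\tau$. The maps $\Lambda_\sigma e_\sigma$ fit together into a map $f:T\to K_0$.

By the same induction, there are chains $h_\sigma$ in $Y_\sigma$ such that
$$\partial h_\sigma=e_\sigma(\sigma)+c_\sigma+\sum_{\tau\text{ facet of }\sigma}\iota_{\tau\sigma}(h_\tau),$$
because the right-hand side is a reduced cycle. Apply $\Lambda_\sigma$ and sum over the $n$-simplices. Each $(n-1)$-simplex is a facet of exactly two of them, so the last terms cancel and
\begin{equation}\label{eq:class}
f_*[T]=[z].
\end{equation}
By Lemma~\ref{lem:alpha}, the map $\alpha f$ has odd degree.
\end{proof}

\subsubsection*{Existence of small compressed maps}

The collapses required in (C1) will come from the following result.

\begin{lem}[Chen, Frick and Shiu~\cite{ChenFS19}]\label{lem:cfs}
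If finitely many open convex subsets of $\IR^n$ have a nonempty convex union, then their nerve is collapsible.
\end{lem}

The same holds for compact convex subsets of $\IH^n$: pass to the Klein model, and replace all the sets by their open Euclidean neighbourhoods of a common small radius.

\begin{prop}\label{prop:complete}
Let $T$ and $T'$ have at most $t$ simplices each, and let both be homeomorphic to the closed hyperbolic manifold $M$. There are a model $\cN$ with $|w(\cN)-\vol M|\leq2\eta$, and compressed maps from $T$ and from $T'$ to $\cN$, of total size $t^{O(1)}$.
\end{prop}

\begin{proof}
\emph{The model.} Write $M=\IH^n/\Gamma$. Take a maximal family of disjoint balls of radius $r$ in $M$. By~\eqref{eq:bounds}, their number $m$ is at most $q^{n+2}$. Choose one point in each ball, uniformly and independently. Every point of $M$ is within $3r$ of a chosen point.

Take an isometric chart centred at each chosen point, and put $i\sim j$ when the two centres are at distance at most $100r$. By~\eqref{eq:bounds}, the transition maps are well defined elements of $G$ and satisfy the cocycle condition. Each is a product of at most $n+1$ reflections. Rounding the normal vectors gives rational matrices of $G$, of polynomial bit size, with error at most $\varepsilon/10$. Conditions (M1)--(M4) then hold with the required margin. With the exact transition maps, the expression~\eqref{eq:volume} equals $\vol M$. Hence $|w(\cN)-\vol M|\leq2\eta$.

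\medskip
\emph{The complexes.} Call \emph{sites} the lifts to $\IH^n$ of the chosen points, and let $C_v$ be the closed Voronoi cell of the site $v$. For each simplex $\sigma$ of $T$, fix a lift to $\tilde T$. Let $P_\sigma$ be the convex hull of the images of its vertices under the map of Lemma~\ref{lem:length}. Let $Y_\sigma$ be the nerve of the nonempty sets $P_\sigma\cap C_v$. It is collapsible by Lemma~\ref{lem:cfs}.

For $\tau\subset\sigma$, one element of $\Gamma$ takes the lift of $\tau$ to a face of the lift of $\sigma$. It induces the map $\iota_{\tau\sigma}$. We label each site by its index in $\{1,\dots,m\}$. The labels are invariant under $\Gamma$. They define simplicial maps to $K_0$, because two sites whose cells meet are within $6r$ of each other. We do the same for $T'$.

\medskip
\emph{Few vertices lie in triangles.} Let $\Pi\subset\IH^n$ be a totally geodesic subspace of dimension $j$. The points of $\Pi$ equidistant from $v_0,\dots,v_k$ are given by the $k$ linear equations $\langle x,v_i-v_0\rangle=0$. For almost all $(v_0,\dots,v_k)$, there is thus no such point if $k>j$, and at most one if $k=j$. When $k=j$, define for Borel sets $A\subset\Pi$
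$$\mu(A)=\int_{(\IH^n)^{k+1}}\#\{x\in A: d(x,v_0)=\dots=d(x,v_k)\leq1\}\,dv_0\cdots dv_k.$$
This measure is finite on compact sets and invariant under the isometries of $\Pi$. It is therefore a constant multiple of the $k$-dimensional volume.

Sites whose cells share a point project to distinct chosen points, so their positions are independent. The lifts of our balls are disjoint. Consequently:
\begin{itemize}
\item almost surely, no point on a $j$-dimensional face of any $P_\sigma$ lies in more than $j+1$ cells;
\item on a $k$-dimensional face $A$, the expected number of points lying in $k+1$ cells is at most $\mu(A)/(\vol B(r))^{k+1}$.
\end{itemize}
Call the latter points \emph{special} when $k\geq2$. A face is a union of $O(1)$ geodesic simplices, so $\mu(A)=O(1)$ for $k\geq2$. We can thus fix the sites so that the first property holds and there are $q^{O(1)}$ special points in all, for $T$ and $T'$ together.

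Consider a nonempty intersection of $P_\sigma$ with one or several cells, and let $x$ be one of its extreme points. Suppose that $x$ lies in the relative interior of a $j$-dimensional face of $P_\sigma$ (possibly $P_\sigma$ itself), and in exactly $k+1$ cells. Near $x$, all the points of this face that are equidistant from these $k+1$ sites belong to the intersection. As $x$ is extreme, we get $j\leq k$, and hence $j=k$.

In particular, three cells that meet inside $P_\sigma$ share a special point. So only $q^{O(1)}$ vertices of $Y_\sigma$ lie in a triangle. For any other vertex $v$, an extreme point of $P_\sigma\cap C_v$ has $k\leq1$, so $C_v$ meets an edge or a vertex of $P_\sigma$. By Lemma~\ref{lem:length}, the complex $Y_\sigma$ has at most $2^{O(t)}$ vertices.

\medskip
\emph{Few vertices have degree other than two.} Suppose that $v$ has a single neighbour $v'$ in $Y_\sigma$. Let $D$ be the half-space of points at least as near to $v$ as to $v'$. The set $P_\sigma\cap C_v$ is open and closed in the convex set $P_\sigma\cap D$, so it is equal to it. It therefore contains a vertex of $P_\sigma$. Each vertex of $P_\sigma$ lies in a single cell, so $Y_\sigma$ has at most $n+1$ vertices of degree at most one.

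Since $H_1(Y_\sigma)=0$, an edge which lies in no triangle belongs to every spanning tree. Vertices outside triangles thus keep their degree in a spanning tree. Such a tree has $q^{O(1)}$ leaves, and hence $q^{O(1)}$ vertices of degree at least three.

\medskip
\emph{The compressed map.} By induction on $\dim\sigma$, let the core of $Y_\sigma$ be the subcomplex induced by the vertices which lie in a triangle, have degree other than two, or come from the core of a face. It has polynomial size, and the rest of $Y_\sigma$ consists of polynomially many threads of length at most $2^{O(t)}$.

Elementary collapses can always be reordered by decreasing dimension, which gives (C1). A thread of $Y_\tau$ is sent to a simple path of $Y_\sigma$, so polynomially many pairings describe $\iota_{\tau\sigma}$. This gives (C2), and our labels satisfy (C3). The chains $c_\sigma$ exist because the complexes $Y_\sigma$ are acyclic; for an edge $\sigma$ we take a simple path. The chain $z$ is a cycle, since each $(n-1)$-simplex of $T$ contributes twice to its boundary.

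It remains to see that $z$ is not a boundary in $K$. Use the true labels of all sites in the construction of $f$ in Proposition~\ref{prop:sound}; the proof of~\eqref{eq:class} does not use the condition that we are checking. By~\eqref{eq:bounds}, geodesic coning defines a map $K\to M$. On each $Y_\sigma$ it lifts to $\IH^n$ by coning the sites themselves, and these lifts are compatible with the action of $\Gamma$. The composition $T\to K_0\subset K\to M$ therefore lifts to an equivariant map $\tilde T\to\IH^n$. It is thus a homotopy equivalence. By~\eqref{eq:class}, the class of $z$ in $K$ is sent to $[M]\neq0$.
\end{proof}

\section{Upper bounds for the homeomorphism problem}\label{sec:main}

\subsubsection*{A volume gap}

We need one inequality from linear algebra.

\begin{lem}[Besson, Courtois and Gallot~{\cite[Appendix~B]{BessonCG95}}]\label{lem:bcg}
There is a constant $c>0$ such that every positive definite symmetric $n\times n$ matrix $H$ of trace $1$ satisfies
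$$\frac{(\det H)^{1/2}}{\det(I-H)}\leq\Big(\frac{\sqrt n}{n-1}\Big)^n\big(1-c\,\|H-I/n\|^2\big).$$
\end{lem}

The next proof follows their barycentre method and keeps track of the errors.

\begin{lem}\label{lem:gap}
There is a constant $s_0>0$ with the following property. Let $M$ be a closed hyperbolic $n$-manifold and let $0<s\leq\min(s_0,\inj M)$. Let $N$ be a closed Riemannian $n$-manifold with curvature in $[-1-s,-1]$, and let $f:M\to N$ have odd degree. Then $\vol N\leq\vol M$. If moreover $\vol N\geq\vol M-s^{n+3}$, then $f$ is homotopic to a $(1+O(s))$-bilipschitz $C^1$ diffeomorphism.
\end{lem}

\begin{proof}
We may assume that $f$ is smooth, so that its lift $\tilde f:\IH^n\to\tilde N$ is Lipschitz. In either universal cover, write $\psi_p=\log\cosh d(\cdot,p)$. This function is smooth and $|d\psi_p|<1$. Hessian comparison gives
\begin{equation}\label{eq:hess}
I-d\psi_p\otimes d\psi_p\ \leq\ \Hess\psi_p\ \leq\ (1+s)I-d\psi_p\otimes d\psi_p.
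\end{equation}

Fix $\kappa$ with $n-1<\kappa\leq(n-1)(1+s^2)$. For $y\in\IH^n$, let $\mu_y$ be the probability measure proportional to $e^{-\kappa\psi_p(y)}dp$. The normalising factor does not depend on $y$. The function
$$x\mapsto\int\psi_{\tilde f(p)}(x)\,d\mu_y(p)$$
is finite, proper and strictly convex on $\tilde N$. Let $F(y)$ be the point where it is minimal. The map $F$ is $C^1$ by the implicit function theorem. It is equivariant, so it descends to a map $M\to N$ homotopic to $f$.

Let $u_p$ be the gradient of $\psi_{\tilde f(p)}$ at $F(y)$, and $v_p$ the gradient of $\psi_p$ at $y$. Put
$$H=\int u_p\otimes u_p\,d\mu_y,\qquad A=\int u_p\otimes v_p\,d\mu_y,\qquad L=\int\Hess\psi_{\tilde f(p)}\,d\mu_y.$$
Then $\tr H<1$ and $I-H\leq L\leq(1+s)I-H$. Differentiating the identity $\int u_p\,d\mu_y=0$ gives
\begin{equation}\label{eq:dF}
L\circ dF=\kappa A.
\end{equation}
By rotational symmetry, $\int v_p\otimes v_p\,d\mu_y\leq I/n$. The Cauchy--Schwarz inequality then gives $AA^{\mathsf T}\leq H/n$. Let $H^+=H+\frac{1-\tr H}{n}I$. By Lemma~\ref{lem:bcg} applied to $H^+$, the Jacobian $J=|\det dF|$ satisfies
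\begin{equation}\label{eq:jac}
J\leq\frac{\kappa^n(\det H)^{1/2}}{n^{n/2}\det(I-H)}
\leq\Big(\frac{\kappa}{n-1}\Big)^n\Big(\frac{\det H}{\det H^+}\Big)^{1/2}\big(1-c\,\|H^+-I/n\|^2\big).
\end{equation}
Since $F$ is onto, $\vol N\leq\int_MJ$. Letting $\kappa$ tend to $n-1$ proves the first assertion.

Assume now that $\vol N\geq\vol M-s^{n+3}$. Call a point \emph{good} if $J\geq1-s^2$ there. If some ball of radius $s$ contained no good point, we would have
$$\vol N\leq\Big(\frac{\kappa}{n-1}\Big)^n\vol M-s^2\vol B(s).$$
This is impossible when $s_0$ is small and $\kappa$ is close enough to $n-1$. Fix such a $\kappa$. Every point is then within distance $s$ of a good point.

At a good point, \eqref{eq:jac} forces $H=I/n+O(s)$. Thus $\|A\|\leq1/n+O(s)$, and $\|dF\|\leq1+O(s)$ by~\eqref{eq:dF}. As $J\geq1-s^2$, all the singular values of $dF$ are $1+O(s)$. Those of $A$ are therefore $1/n+O(s)$.

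Move away from a good point along a geodesic of unit speed. As long as $\|H\|\leq1/2$, equation~\eqref{eq:dF} gives $\|dF\|=O(1)$. By~\eqref{eq:hess}, the covariant derivatives of $u_p$ and $v_p$ are then $O(1)$. So is the logarithmic derivative of the density of $\mu_y$. Hence the covariant derivatives of $H$ and $A$ are $O(1)$. For $s_0$ small, the bound $\|H\|\leq1/2$ thus persists up to distance $s$.

It follows that at \emph{every} point $H=I/n+O(s)$ and the singular values of $A$ are $1/n+O(s)$. By~\eqref{eq:dF}, those of $dF$ are $1+O(s)$ everywhere, so $F$ is a covering map. Its number of sheets is $\int_MJ/\vol N=1+O(s)$, that is, one.
\end{proof}

\subsubsection*{In every dimension}

Among the models that receive a compressed map from $T$, those of almost maximal volume describe $M$ itself. An $\NP$ oracle can find this maximal volume.

\begin{thm}\label{thm:all}
For every $n\geq4$, the problem $\Homeo_n$ can be solved in polynomial time with $O(\log t)$ queries to an $\NP$ oracle.
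\end{thm}

\begin{proof}
We only consider models and compressed maps within the size bound of Proposition~\ref{prop:complete}. Let $W$ be the largest value of $w(\cN)$ over the models that receive a compressed map from $T$ or from $T'$. Put $V=\max(\vol M,\vol M')$.

Proposition~\ref{prop:complete}, applied to two copies of one input, gives $W\geq V-2\eta$. Proposition~\ref{prop:sound} and the first part of Lemma~\ref{lem:gap} give $W\leq V+2\eta$. So $W$ is a multiple of $\eta$ which is at most $q+1$, and binary search finds it with $O(\log t)$ queries.

We then ask whether some model with $w(\cN)\geq W-4\eta$ receives compressed maps from both $T$ and $T'$, and we return the answer.

If $M$ and $M'$ are homeomorphic, the model of Proposition~\ref{prop:complete} has $w(\cN)\geq V-2\eta\geq W-4\eta$, so the answer is yes. Conversely, suppose that the answer is yes. The manifold $N$ of the model satisfies $\vol N\geq V-8\eta\geq V-r^{n+3}$. By Proposition~\ref{prop:sound} and Lemma~\ref{lem:gap} with $s=r$, both $M$ and $M'$ are homeomorphic to $N$.
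\end{proof}

\subsubsection*{In even dimension}

To certify that two manifolds are \emph{not} homeomorphic, we shall compare their models deterministically. The following lemma shows that an isometry conjugating two lattices is determined to high precision by its rough position and its effect on polynomially many elements.

\begin{lem}\label{lem:commute}
There are a constant $\delta_0>0$ and a radius $R=O(\log q)$ with the following property. Let $M=\IH^n/\Gamma$ satisfy~\eqref{eq:bounds}, and let $S=\{\gamma\in\Gamma:d(o,\gamma o)\leq2R\}$. Every $u\in G$ with $\|u-1\|\leq\delta_0$ satisfies
$$\|u-1\|\leq e^{2R}\max_{\gamma\in S}\|u\gamma-\gamma u\|.$$
\end{lem}

\begin{proof}
Write $d_\gamma=d(o,\gamma o)$. For $x\in M$, let $k(x)$ be its number of preimages in $B(R)$. Then
$$\sum_{\gamma\in S}\vol\big(B(R)\cap\gamma B(R)\big)=\int_Mk^2\geq\frac{(\vol B(R))^2}{q}.$$
A point of $B(R)\cap\gamma B(R)$ is at a distance $\rho$ from the midpoint of $[o,\gamma o]$ with $\cosh\rho\leq\cosh R/\cosh(d_\gamma/2)$. This intersection thus has volume $O(e^{(n-1)(R-d_\gamma/2)})$, and
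\begin{equation}\label{eq:many}
\sum_{\gamma\in S}e^{-(n-1)d_\gamma/2}=\Omega\big(e^{(n-1)R}/q\big).
\end{equation}

Suppose that $u$ violates the inequality, and put $E=(u-1)/\|u-1\|$. Then $\|\gamma^{-1}E\gamma-E\|\leq1$ for all $\gamma\in S$. The quadratic form $Q(x)=\langle Ex,Ex\rangle$ is therefore $O(1)$ on each ball $\gamma B(1)$ with $\gamma\in S$.

Let $\xi$ be a nonzero element of the Lie algebra of $G$. For a null vector $v$ we have $\xi v\perp v$, so $\langle\xi v,\xi v\rangle$ vanishes only if $\xi v$ is proportional to $v$. This cannot hold for all null vectors. Now $E$ is within $O(\delta_0)$ of such a $\xi$ of norm one. By compactness, for $\delta_0$ small, the quadratic polynomial $\omega\mapsto Q(1,\omega)$ has supremum norm $\Omega(1)$ on the unit sphere of $\IR^n$.

If $Q=O(1)$ at the point $(\cosh\rho,\omega\sinh\rho)$, then $Q(1,\omega)=O(e^{-2\rho})$. By the standard sublevel estimate for polynomials of bounded degree, these directions $\omega$ have measure $O(e^{-c\rho})$, for a constant $c\in(0,1)$. The balls $\gamma B(r)$ are disjoint, so $S$ has $O(q^ne^{(n-1-c)\rho})$ elements with $d_\gamma\leq\rho$. The sum in~\eqref{eq:many} is then $O(q^ne^{(n-1-2c)R})$. This is a contradiction when $R$ is a large enough multiple of $\log q$.
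\end{proof}

\begin{prop}\label{prop:compare}
Suppose that two models are given, whose manifolds are diffeomorphic to hyperbolic manifolds $M$ and $M'$ satisfying~\eqref{eq:bounds}, by $(1+s)$-bilipschitz maps with $s$ tiny. One can decide in polynomial time whether $M$ and $M'$ are isometric.
\end{prop}

\begin{proof}
We first explain how to compute in the two groups. Composed with the diffeomorphism, each $\varphi_i$ preserves distances on $B(9r)$ up to a tiny error. It is thus at tiny distance there from an isometric chart of $M$. The centres of these charts are $5r$-dense in $M$.

Join $i$ and $j$ when $i\sim j$ and $d_{ij}\leq13r$. Their charts then overlap on a ball of radius $2r$, so $g_{ij}$ is at tiny distance from the exact transition map. The products of exact transition maps along the closed walks at a base vertex form a group $\Gamma$ with $M=\IH^n/\Gamma$. The walks used below have length $q^{O(1)}$, so we know their products within a tiny error $\varepsilon_1$. We can do the following in polynomial time.
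\begin{itemize}
\item List generators of $\Gamma$, one for each edge outside a spanning tree. They admit defining relations of length $q^{O(1)}$. Indeed, a null-homotopy can be subdivided finely and its vertices moved to the nearest centres.
\item List the set $S$ of Lemma~\ref{lem:commute}, by exploring the lifts of centres in $B(2R+1)$. There are $q^{O(1)}$ such lifts, and distinct lifts of one centre are far apart by~\eqref{eq:bounds}.
\item \emph{Round} an isometry $g$ with $d(o,go)\leq q^{O(1)}$, that is, find the element $\gamma\in\Gamma$ with $d(go,\gamma o)\leq r$ when there is one. To do so, follow the segment $[o,go]$ in steps of length $r$, moving each time to a nearest centre.
\end{itemize}
The same applies to the second model and its group $\Gamma'$.

Let $\delta=q^{-O(1)}$ be small enough. The algorithm tries every base vertex for the second model, and every $h_0$ in a $\delta$-net of polynomial size of the compact set $\{h\in G:d(o,ho)\leq6r\}$. Each trial has three steps, and is abandoned if one of them fails.
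\begin{enumerate}
\item For each $\gamma\in S$, round $h_0\gamma h_0^{-1}$ to an element $\gamma'\in\Gamma'$.
\item Find $h_1\in G$ with $\|h_1-h_0\|\leq\delta$ such that the computed matrices satisfy $\|h_1\gamma-\gamma'h_1\|\leq\varepsilon_1^{1/2}$ for all $\gamma\in S$. This is a system of bounded degree in $(n+1)^2$ variables.
\item Round $h_1\gamma h_1^{-1}$ into $\Gamma'$ for each generator $\gamma$ of $\Gamma$, and $h_1^{-1}\gamma'h_1$ into $\Gamma$ for each generator $\gamma'$ of $\Gamma'$. Accept if no matrix changes by more than $\varepsilon_1^{1/4}$.
\end{enumerate}

Suppose that a trial accepts. Words of length $q^{O(1)}$ amplify errors by a factor at most $2^{q^{O(1)}}$, and an element of either group at tiny distance from $1$ is trivial. The two roundings of step~3 therefore respect the relations and define mutually inverse homomorphisms. By Mostow's theorem, $M$ and $M'$ are isometric.

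Conversely, suppose that they are isometric. For some base vertex, we have $h\Gamma h^{-1}=\Gamma'$ with $d(o,ho)\leq6r$. Consider the trial in which $\|h_0-h\|\leq\delta$. The elements of $S$ have norm $q^{O(1)}$, so step~1 finds $\gamma'=h\gamma h^{-1}$. Step~2 then has a solution, namely $h$. Whichever solution $h_1$ it returns, Lemma~\ref{lem:commute} applied to $h^{-1}h_1$ gives $\|h_1-h\|\leq q^{O(1)}\varepsilon_1^{1/2}$. Hence step~3 accepts.
\end{proof}

\begin{thm}\label{thm:even}
For every even $n\geq4$, the problem $\Homeo_n$ is in $\NP\cap\coNP$.
\end{thm}

\begin{proof}
By the Chern--Gauss--Bonnet formula,
$$\vol M=\tfrac12\vol(S^n)\,|\chi(T)|,$$
so the verifier can compute $\vol M$ within $\eta$. An \emph{identification} of $T$ is a compressed map from $T$ to a model $\cN$ such that $w(\cN)$ is at least this computed value minus $3\eta$. The compressed maps of Proposition~\ref{prop:complete} are identifications.

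For any identification, the manifold of the model satisfies $\vol N\geq\vol M-6\eta$. By Proposition~\ref{prop:sound} and Lemma~\ref{lem:gap} with $s=r$, it is homeomorphic to $M$.

To certify that $M$ and $M'$ are homeomorphic, give identifications of $T$ and $T'$ with the same model. These exist by Proposition~\ref{prop:complete}.

To certify that they are not homeomorphic, give one identification of $T$ and one of $T'$. Since $N$ is homeomorphic to $M$ and its curvature differs from $-1$ by a tiny amount, the Chern--Gauss--Bonnet formula shows that $|\vol N-\vol M|$ is tiny. We can thus apply Lemma~\ref{lem:gap} again, this time with a tiny $s$. The same holds for $M'$. The two models then satisfy the hypothesis of Proposition~\ref{prop:compare}. The verifier runs its algorithm and accepts if the manifolds are not isometric.
\end{proof}

\begin{cor}
For even $n\geq4$, the problem $\Homeo_n$ is neither $\NP$-hard nor $\coNP$-hard under polynomial-time many-one reductions that respect the promise, unless $\NP=\coNP$.
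\end{cor}

\begin{thebibliography}{99}

\bibitem{AgolHT06}
Ian Agol, Joel Hass, and William Thurston.
\newblock The computational complexity of knot genus and spanning area.
\newblock {\em Trans. Amer. Math. Soc.}, 358(9):3821--3850, 2006.

\bibitem{BasuPR06}
Saugata Basu, Richard Pollack, and Marie-Fran\c{c}oise Roy.
\newblock {\em Algorithms in real algebraic geometry}.
\newblock Springer, second edition, 2006.

\bibitem{BasuR10}
Saugata Basu and Marie-Fran\c{c}oise Roy.
\newblock Bounding the radii of balls meeting every connected component of semi-algebraic sets.
\newblock {\em J. Symbolic Comput.}, 45(12):1270--1279, 2010.

\bibitem{BessieresBCG12}
Laurent Bessi\`eres, G\'erard Besson, Gilles Courtois, and Sylvestre Gallot.
\newblock Differentiable rigidity under {R}icci curvature lower bound.
\newblock {\em Duke Math. J.}, 161(1):29--67, 2012.

\bibitem{BessonCG95}
G\'erard Besson, Gilles Courtois, and Sylvestre Gallot.
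\newblock Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative.
\newblock {\em Geom. Funct. Anal.}, 5(5):731--799, 1995.

\bibitem{BessonCG99}
G\'erard Besson, Gilles Courtois, and Sylvestre Gallot.
\newblock Lemme de {S}chwarz r\'eel et applications g\'eom\'etriques.
\newblock {\em Acta Math.}, 183(2):145--169, 1999.

\bibitem{ChenFS19}
Aaron Chen, Florian Frick, and Anne Shiu.
\newblock Neural codes, decidability, and a new local obstruction to convexity.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 3(1):44--66, 2019.

\bibitem{DahmaniG08}
Fran\c{c}ois Dahmani and Daniel Groves.
\newblock The isomorphism problem for toral relatively hyperbolic groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 107:211--290, 2008.

\bibitem{FeffermanMN16}
Charles Fefferman, Sanjoy Mitter, and Hariharan Narayanan.
\newblock Testing the manifold hypothesis.
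\newblock {\em J. Amer. Math. Soc.}, 29(4):983--1049, 2016.

\bibitem{KalelkarP21}
Tejas Kalelkar and Advait Phanse.
\newblock An upper bound on {P}achner moves relating geometric triangulations.
\newblock {\em Discrete Comput. Geom.}, 66:809--830, 2021.

\bibitem{Kuperberg19}
Greg Kuperberg.
\newblock Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization.
\newblock {\em Pacific J. Math.}, 301(1):189--241, 2019.

\bibitem{Markov58}
Andrei~A. Markov.
\newblock The insolubility of the problem of homeomorphy.
\newblock {\em Dokl. Akad. Nauk SSSR}, 121:218--220, 1958.

\bibitem{Mostow68}
George~D. Mostow.
\newblock Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 34:53--104, 1968.

\bibitem{PlandowskiR98}
Wojciech Plandowski and Wojciech Rytter.
\newblock Application of {L}empel--{Z}iv encodings to the solution of word equations.
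\newblock In {\em ICALP}, pages 731--742, 1998.

\bibitem{Reznikov95}
Alexander Reznikov.
\newblock The volume and the injectivity radius of a hyperbolic manifold.
\newblock {\em Topology}, 34(2):477--479, 1995.

\bibitem{RipsS95}
Eliyahu Rips and Zlil Sela.
\newblock Canonical representatives and equations in hyperbolic groups.
\newblock {\em Invent. Math.}, 120:489--512, 1995.

\bibitem{Schleimer11}
Saul Schleimer.
\newblock Sphere recognition lies in {NP}.
\newblock In {\em Low-dimensional and symplectic topology}, volume~82 of {\em Proc. Sympos. Pure Math.}, pages 183--213, 2011.

\bibitem{Scull21b}
Joe Scull.
\newblock The homeomorphism problem for hyperbolic manifolds {I}.
\newblock arXiv:2108.00779, 2021.

\bibitem{Scull21a}
Joe Scull.
\newblock Systole length in hyperbolic $n$-manifolds.
\newblock arXiv:2102.00825, 2021.

\bibitem{Sela95}
Zlil Sela.
\newblock The isomorphism problem for hyperbolic groups {I}.
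\newblock {\em Ann. of Math.}, 141(2):217--283, 1995.

\bibitem{Thurston}
William~P. Thurston.
\newblock {\em The geometry and topology of three-manifolds}.
\newblock Lecture notes, Princeton University, 1980.

\bibitem{Weil62}
Andr\'e Weil.
\newblock On discrete subgroups of {L}ie groups {II}.
\newblock {\em Ann. of Math.}, 75(3):578--602, 1962.

\end{thebibliography}

\end{document}
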